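# Classification of the first order phase diagrams of Lovelock AdS black holes in the grand canonical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mo and Liu studied charged Lovelock AdS black holes at fixed cosmological constant and electric potential. For one family of cubic theories they located the divergences of the specific heat and interpreted them as second order transitions. We treat all Lovelock orders and couplings. In a theory of order $K$, a second order transition can occur at no more than $2K-1$ points of the $T$–$\Phi$ plane, for any horizon topology. For spherical horizons we then determine exactly which networks of first order lines can appear away from these points. A planar diagram appears in some ghost-free theory if and only if it is monotone, meaning that its lines are graphs over the temperature axis and continue on both sides of every vertex. Each such diagram appears in all sufficiently high dimensions. In particular, the graph of every convex polyhedron is part of a black hole phase diagram. An explicit quartic theory in ten dimensions has an island of small black holes enclosed between two triple points.

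## I. Introduction

Mo and Liu [1] investigated the non-extended phase space of third order Lovelock AdS black holes in the grand canonical ensemble. They imposed a special relation between the couplings, found numerically one or two divergences of the specific heat $C_\Phi$, and left more general solutions open. Lovelock gravity [2] is known to have a much richer phase structure in the extended phase space. Triple points and reentrant transitions were found in Ref. [3], and the grand canonical ensemble was considered in Ref. [4]. Wu and Mann [5] exhibited quadruple and quintuple points and argued that more phases can meet as the order grows; see also Refs. [6, 7]. These works construct particular diagrams, in which several lines branch out from one point. To our knowledge, the set of all possible diagrams has not been determined, in either phase space.

The nature of the transitions also needs attention. Ref. [1] applied the Ehrenfest scheme of Banerjee et al. [8] and concluded that they are of second order. However, divergences of the specific heat, or Davies points, are usually turning points at which stability is lost [9, 10]. A true line of second order transitions, called a $\lambda$-line, was found for hairy black holes by Hennigar, Mann and Tjoa [11]. They reported that hairless Lovelock black holes have no such line in the $T$–$P$ plane. We prove the corresponding statement in the $T$–$\Phi$ plane and bound the number of isolated second order points.

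Our main result concerns the first order lines. We show that one elementary restriction, monotonicity, is the only restriction on how they can be joined. The idea of prescribing horizon radii and solving for the couplings comes from Refs. [5–7]. The new step is to make any number of phases coexist along a whole curve, to arbitrarily high order, and then to split this degeneracy in a prescribed way. Flexibility results of a similar spirit are known for lattice systems with long-range interactions [12].

Sec. II sets up the thermodynamics for arbitrary order. The nature of the transitions is settled in Sec. III. The phase diagrams are classified in Sec. IV, and Sec. V contains concluding remarks.

## II. Phase transitions in the grand canonical ensemble

Consider Lovelock–Maxwell theory of order $K$ in $n+1$ dimensions, with $2\le K\le n/2$:

$$I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\Big(\sum_{j=0}^K\hat\alpha_j\mathcal L_j-F_{\mu\nu}F^{\mu\nu}\Big).\tag{1}$$

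Here $\mathcal L_j$ are the Euler densities and $\hat\alpha_0=-2\Lambda$. Put $c_0=\hat\alpha_0/[n(n-1)]$, $c_1=\hat\alpha_1$, and $c_j=\hat\alpha_j(n-2)(n-3)\cdots(n-2j+1)$ for $j\ge2$. We assume $c_0,c_1>0$ and $c_K\neq0$. The static solutions with horizon curvature $k=0,\pm1$ are [13, 14, 5]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=k-r^2\psi,\qquad W(\psi)\equiv\sum_{j=0}^Kc_j\psi^j=\frac m{r^n}-\frac{q^2}{r^{2n-2}}.\tag{2}$$

The case of Ref. [1] is $c_1=1$, $c_2=\alpha$, $c_3=\alpha^2/3$. From now on $r$ denotes the horizon radius. The mass, charge and entropy are

$$M=\frac{(n-1)\Sigma_k}{16\pi}m,\qquad Q=\frac{\Sigma_k}{4\pi}\sqrt{\frac{(n-1)(n-2)}2}\,q,\qquad S=\frac{(n-1)\Sigma_k}{4}s,\tag{3}$$

where $\Sigma_k$ is the volume of $d\Omega^2$ and

$$m=m(r,q)=r^nW(k/r^2)+q^2r^{2-n},\qquad s(r)=\int_0^r\rho^{n-2}W'(k/\rho^2)\,d\rho .$$

Let $\tau=4\pi T$ and $u=2(n-2)\Phi^2/(n-1)$. Up to a positive constant, $M-TS-\Phi Q$ equals $m-\tau s-2\sqrt u\,q$. Its minimum over $q$ lies at $q=\sqrt u\,r^{n-2}$ and is

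$$G(r;\tau,u)=r^nW(k/r^2)-\tau s(r)-ur^{n-2}.\tag{4}$$

With $\psi=k/r^2$, one has

$$G'=r^{n-3}\big[a-\tau b-(n-2)u\big],\qquad a=r^2(nW-2\psi W'),\qquad b=rW'.\tag{5}$$

Black holes are the zeros of $G'$, and their specific heat at constant potential is

$$C_\Phi=\frac{(n-1)\Sigma_k}{4}\,\frac{\tau r^{n-3}b^2}{a'-\tau b'}.\tag{6}$$

For $W'\ne0$ it diverges exactly where $G''=0$. Locally stable black holes are local minima of $G$.

To compare phases we take $k=1$. We call the theory **regular** if $W(\psi_\infty)=0$ for some $\psi_\infty<0$ and $W'>0$ on $[\psi_\infty,\infty)$. This is the usual condition for a ghost-free AdS vacuum and for the absence of branch singularities [14]. Thermal AdS is counted as the state $r=0$, with $G=s=0$. The **equilibrium states** are the global minimizers of $G$. A **coexistence point** has at least two of them. A **critical point** has an equilibrium black hole with $G''=0$.

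In a regular theory $s$ is strictly increasing and $c_K>0$. Moreover,

$$G\sim c_0r^n\quad(r\to\infty),\qquad G\sim c_Kr^{n-2K}\quad(r\to0),\tag{7}$$

locally uniformly in $\tau$, $u$ and the couplings. So equilibrium states exist, and the radii of equilibrium black holes stay locally away from $0$ and $\infty$. After a small change of the parameters, every equilibrium state lies near one of the old ones.

An equilibrium state with $r>0$ and $\tau>0$ is a genuine black hole. Indeed, for $\rho>r$, minimality gives $m(\rho,q)-m(r,q)\ge\tau[s(\rho)-s(r)]>0$. The right side of Eq. (2) at radius $\rho$ therefore lies strictly between $0$ and $W(\rho^{-2})$. Hence $\psi$ is smooth and $f>0$ throughout the exterior.

## III. The nature of the phase transitions

Let $\alpha_Q=Q^{-1}(\partial Q/\partial T)_\Phi$ and $\kappa_T=Q^{-1}(\partial Q/\partial\Phi)_T$. The Ehrenfest check of Ref. [1] rests on

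$$\frac{C_\Phi}{TQ\alpha_Q}=\Big(\frac{\partial S}{\partial Q}\Big)_\Phi=-\Big(\frac{\partial\Phi}{\partial T}\Big)_S,\qquad \frac{\alpha_Q}{\kappa_T}=-\Big(\frac{\partial\Phi}{\partial T}\Big)_Q.\tag{8}$$

These are thermodynamic identities, and their right sides agree whenever $(\partial T/\partial r)_\Phi=0$. Every Davies point therefore passes the check, including those with $G'''\neq0$. Such a point is an inflection point of $G$ and is not even metastable. One must ask instead when a Davies point is a minimum.

**Theorem 1.** *For any $k$ and any couplings, there are at most $2K-1$ pairs $(\tau,u)$ at which $G$ has a local minimum with $W'\ne0$ and $G''=0$. For $k=0$ there are none.*

*Proof.* At such a minimum $G'''=0$ too, so Eq. (5) gives $a'=\tau b'$ and $a''=\tau b''$. With $\theta=r\,d/dr$, this implies

$$0=\theta a\,\theta^2b-\theta^2a\,\theta b=r^3\sum_{i=0}^K\sum_{j=1}^K(2-2i)(n-2i)\,j(3-2j)(1+2i-2j)\,c_ic_j\,\psi^{i+j-1}.\tag{9}$$

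The sum is a polynomial in $\psi$ of degree at most $2K-1$. Its constant term is $-2nc_0c_1\ne0$. This settles $k=0$, and leaves at most $2K-1$ radii for $k=\pm1$.

Each radius determines $\tau$, and then $u$, unless $a'=a''=b'=b''=0$. This is the analogue of the $\lambda$-line condition of Ref. [11]. To exclude it, put $E=\psi\,d/d\psi$. Then

$$\theta a=2r^2\mathcal A(E)W,\qquad\theta b=kr^3\mathcal B(E)W,\qquad \mathcal A=(1-E)(n-2E),\qquad\mathcal B=E(3-2E).\tag{10}$$

The four conditions say that $\mathcal AW$, $E\mathcal AW$, $\mathcal BW$ and $E\mathcal BW$ vanish at the horizon. Since $n\ge4$, the quadratics $\mathcal A$ and $\mathcal B$ have no common root. Hence $\mathcal A,E\mathcal A,\mathcal B,E\mathcal B$ span all cubics in $E$. It follows that $EW=\psi W'=0$, a contradiction. ∎

So no Lovelock–Maxwell theory has a $\lambda$-line in the $T$–$\Phi$ plane. In the theory of Ref. [1], all Davies points are spinodal points, except at no more than five values of $(T,\Phi^2)$.

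In a regular theory with $k=1$, a unique minimizer with $G''>0$ gives an analytic grand potential. Distinct minimizers have different entropies. Apart from at most $2K-1$ critical points, every transition is therefore of first order.

## IV. Phase diagrams of Lovelock AdS black holes

We now take $k=1$. A **window** is a region $\tau_1\le\tau\le\tau_2$, $u_-(\tau)\le u\le u_+(\tau)$ of the positive quadrant, with continuous $u_-<u_+$, that contains no critical point. We require that its top and bottom contain no coexistence point, and that no coexistence lines meet on its vertical sides.

A **monotone diagram** is a finite graph drawn in a rectangle, avoiding the top and bottom, with two properties:

1. Each edge is the graph of a continuous function of the horizontal coordinate.
2. Each end of an edge lies either alone on a vertical side or at an interior vertex. At least three edges meet at a vertex, at least one from the left and at least one from the right.

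Two diagrams are identified if they are related by a homeomorphism that preserves each side.

**Theorem 2.** *A diagram is the set of coexistence points in a window of some regular Lovelock theory if and only if it is monotone. For each monotone diagram there is an $n_0$ such that it occurs for every $n\ge n_0$, in a regular theory of order $K=\lfloor(n-1)/2\rfloor$. In that theory each face is a black hole phase with $0<C_\Phi<\infty$.*

**Necessity.** Let $r$ and $r'$ be equilibrium states at $(\tau,u)$ and $(\tau,u')$, with $u<u'$. Adding the two minimality inequalities gives $r\le r'$. The coexistence points on a vertical line thus correspond to disjoint intervals of radii, and are countable.

Since $G$ is a polynomial for $r>0$, the coexistence set is semialgebraic. It is therefore finite on each vertical line, and is a finite union of points and continuous graphs over $\tau$ [15]. If it accumulates at a point with only one equilibrium state, two minima merge there and $G''=0$. So it is closed in a window.

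Let $r_{\min}<r_{\max}$ be the extreme equilibrium states at a coexistence point $(\tau_0,u_0)$. Fix a small $\delta>0$ and take $\tau$ close enough to $\tau_0$. The minimizers are near $r_{\min}$ at $u_0-\delta$ and near $r_{\max}$ at $u_0+\delta$. In between they stay near the finitely many equilibrium states of $(\tau_0,u_0)$, so they must jump. The coexistence set thus continues to both sides of every one of its points, and the diagram is monotone.

**Sufficiency.** Let the diagram have $P\ge2$ faces and $V$ vertices; the empty diagram is realized in any single face. We proceed in six steps.

*Step 1. A model for the diagram.* Use coordinates $1\le t\le2$ and $|w|\le w_0$. After a small deformation, the vertices have distinct abscissae $t_\sigma$.

Sweep a vertical line from left to right. At each vertex some faces end and some begin, between a lower face $i$ and an upper face $j$ that both continue. Insert each new face into a running order between $i$ and $j$, respecting vertical position. This labels the faces $1,\dots,P$ so that labels increase upward on every vertical line. The diagram is determined by the sets $\mathcal F(t)$ of faces met at each $t$, together with the pairs $(i,j)$.

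Put $p_l=e^l$ and

$$\Psi_l(t,w)=\phi_l(t)-p_lw.\tag{11}$$

The function $\Psi_l$ is the smallest on an interval of $w$ exactly when $(p_l,\phi_l)$ is a corner of the lower convex hull of the $P$ points $(p_l,\phi_l)$.

Choose smooth $\phi_l$ as follows. In general, set $\phi_l=p_l^2$ for $l\in\mathcal F(t)$. On a short interval around $t_\sigma$, for the faces that end (upper sign) or begin (lower sign) there, use instead

$$\phi_l=p_l^2+\big(1\pm\beta(t)\big)(p_l-p_i)(p_j-p_l).\tag{12}$$

Here $\beta$ rises smoothly from $-1$ to $1$ with a single, simple zero at $t_\sigma$. Keep all remaining points strictly above the hull, for instance by raising them above $p_P^2$ before the next such interval.

At $\beta=0$ the points (12) lie on the chord from $i$ to $j$. For $\beta\ne0$, one group lies above the chord and the other forms a strictly convex chain below it. So the corners are exactly $\mathcal F(t)$. At the point $(t_\sigma,w_\sigma)$, where $w_\sigma=p_i+p_j$, exactly the faces incident to the vertex tie for the minimum. Thus $\min_l\Psi_l$ has the required diagram. We take $w_0$ large enough that all curves $\Psi_l=\Psi_{l'}$ lie inside the rectangle.

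This model is robust:

(R) *Any functions that are sufficiently $C^1$-close to the $\Psi_l$, and have the same values at all the points $(t_\sigma,w_\sigma)$, give the same diagram.*

To see this, note that two faces tie along a curve $w_{ll'}(t)$, which is $C^1$-close to that of the model. Faces $1$ and $P$ are always present. Any other face $l$ is present when its width

$$\min_{l'>l}w_{ll'}-\max_{l'<l}w_{ll'}$$

is positive. In the model the width vanishes only at a vertex where $l$ begins or ends. Near that vertex only the incident faces matter, and for them $w_{ll'}=w_\sigma+\text{const}\cdot\beta(t)$. The width is therefore a nonzero multiple of $|\beta|$ on each side. The perturbed curves pass through the same point with nearly the same slopes, so the sign of the width is unchanged. This proves (R).

Now replace each $\phi_l$ by a polynomial that is close to it in $C^1$ and has the same values at the $t_\sigma$. Property (R) still holds. Fix an integer $D\ge2$ larger than $V$ and than all the degrees.

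*Step 2. A family of theories.* Put $\epsilon=1/n$, $\nu=n-2K\in\{1,2\}$ and $z=(r^2-1)/(2\epsilon)$. For a polynomial $U$ of degree at most $d$, define $W$ by

$$G_0(r)\equiv r^nW(r^{-2})-r^{n-2}=\epsilon^3r^n+\epsilon^2r^\nu U(z).\tag{13}$$

Once $K\ge d+2$, this is a Lovelock theory with $c_0=\epsilon^3$ and $c_1=1$. The polynomial $U$ fixes its top $d+1$ couplings. The general identity $2s'=2r^{n-2}+nG_0-rG_0'$ gives

$$s'(r)=r^{n-2}W'=r^{n-2}+\tfrac12\epsilon r^\nu\big[(1-\nu\epsilon)U-r^2U'\big].\tag{14}$$

Set $\lambda=P+1$, $\mu=(1+\epsilon\lambda)/(n-2)$ and $u=1-\mu\tau+\epsilon^2v$. Then

$$G=\epsilon^2H-\tau\,[s(1)-\mu],\qquad H=r^\nu U+\epsilon r^n-\tau Y(z)-vr^{n-2},\tag{15}$$

where $Y(0)=0$ and

$$Y'(z)=r^{n-4}\Big(\frac{2z}{1+r}-\lambda\Big)+\tfrac12r^{\nu-1}\big[(1-\nu\epsilon)U-r^2U'\big].\tag{16}$$

We have $r^n=\exp[\ln(1+2\epsilon z)/(2\epsilon)]$. So for fixed $\nu$ and bounded $z$, the function $H$ is analytic in $\epsilon$ at $0$. At $\epsilon=0$,

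$$H=U-\tau Y-ve^z,\qquad Y'=(z-\lambda)e^z+\tfrac12(U-U').\tag{17}$$

*Step 3. Coexistence along a curve to order $D$.* Work at $\epsilon=v=0$. For $l=1,\dots,P$, let $X_l$ be the analytic solution near $z=l$ of

$$\big(1+\tfrac12X\big)X'=(z-\lambda)e^z+\tfrac14X^2,\qquad X(l)=0.\tag{18}$$

Note that $X_l'(l)\ne0$. If $U=X_l^2/2$ near $l$, Eq. (17) gives $Y=Y(l)+X_l$. The local minimum of $H$ is then exactly $-\tau Y(l)-\tau^2/2$.

We claim that there is a polynomial $U_*=R(z)\prod_l(z-l)^2$, with $R>0$ on the real line and $d\equiv\deg U_*\ge P(D+2)$, such that

$$U_*-\tfrac12X_l^2=O\big((z-l)^{D+1}\big)\quad(l\le P),\qquad\int_l^{l+1}U_*\,dz=2\int_l^{l+1}(\lambda-z)e^z\,dz\quad(l<P).\tag{19}$$

These conditions prescribe finitely many linear data of $R$. They are its derivatives at the nodes, with positive values $R(l)$, and $P-1$ positive weighted integrals. Data with these signs form an open set $\mathcal O$.

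Each point of $\mathcal O$ is attained by a smooth positive function on $[1,P]$: use the Taylor polynomials very near the nodes and adjust the function in between. The square root of this function is a $C^D$ limit of polynomials $\varrho$. The point is therefore a limit of the data of the polynomials $\varrho^2+\delta(1+z^{2P(D+2)})$, with $\delta\downarrow0$.

Positive polynomials of degree at least $2P(D+2)$ form a convex set, and so do their data. In finite dimensions a convex set contains the interior of its closure. It thus contains $\mathcal O$, which proves the claim.

By Eqs. (17) and (19), all the values $Y(l)$ equal one number $Y_*$. Let $\Gamma_l(\tau,v)$ be the local minimum of $H$ near $z=l$. It is attained at $z-l=O(\tau)$, so

$$\Gamma_l(\tau,0)=-Y_*\tau-\tfrac12\tau^2+O(\tau^{D+1})\qquad\text{for every }l.\tag{20}$$

*Step 4. The degeneracy can be split freely.* The minima are nondegenerate. Hence $\Gamma_l$ is analytic in $\tau,v,\epsilon$ and the coefficients of $U$, near $(0,0,0,U_*)$. Let $\gamma_{lm}$, for $0\le m\le D$, be the coefficient of $\tau^m$ in $\Gamma_l(\tau,0)$. Let $\gamma_m^*$ be the common values in Eq. (20).

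At $\epsilon=0$, vary $U_*$ by

$$\delta U=J',\qquad J=z^2(z-l)^{m+1}\prod_{l'\ne l}(z-l')^{D+2}.$$

This has degree at most $d$, and it gives $\delta Y=(J-J')/2$. The variation of $\Gamma_{l'}$ is $J'-\tau(J-J')/2$, evaluated at the minimizer $z=l'+\tau/X_{l'}'(l')+O(\tau^2)$. For $l'\neq l$ it is $O(\tau^{D+1})$. For $l'=l$ it starts with a nonzero multiple of $\tau^m$.

These variations form a triangular system, so the map $U\mapsto(\gamma_{lm})$ has surjective differential. By the implicit function theorem, for all large $n$ there are polynomials $U_n\to U_*$ with $\gamma_{lm}=\gamma_m^*$ exactly. Every nearby array $(\gamma_{lm})$ is attained by some $U$ near $U_n$, depending analytically on the array.

*Step 5. Regularity and global dominance.* Choose $Z\ge4(d+1)$ such that

$$0<zU'<(d+1)U\qquad\text{for }|z|\ge Z,$$

for all $U$ near $U_*$. For large $n$, the expression (14) is then positive in each of three ranges:

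- For $z\le-Z$, we have $U>0>U'$.
- For $z\ge Z$, we have $r^2U'<(d+1)(Z^{-1}+2\epsilon)U<U/2$.
- For $|z|\le Z$, the first term tends to $e^z$ and the second is $O(\epsilon)$.

So $W'>0$ for $\psi>0$. Furthermore, $W-\epsilon^3-\psi$ is $\psi^{K-d}$ times a polynomial of degree at most $d$ with coefficients $O(n^d)$. On $|\psi|\le1/2$ it is exponentially small in $n$, together with its derivative. Hence $W'>0$ there as well, and $W(-1/2)<0<W(0)$. The theory is regular.

Take $U=U_n$. Near each $z=l$, the function $G_0$ is strictly convex in $z$ with minimum $\epsilon^2\gamma_{l0}=0$. For all other $r>0$ it is positive, because $U_n$ is. Thus at $(\tau,u)=(0,1)$ the equilibrium states are thermal AdS and $P$ black holes $r_1<\dots<r_P$, with $r_l^{n-2}\to p_l$ as $n\to\infty$. For fixed $n$ and nearby $(\tau,u,U)$, only these $P+1$ branches compete.

Integrating the identity for $s'$, at a zero of $G_0$ we get

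$$s(r_l)=\frac{r_l^{n-1}}{n-1}+\frac{n+1}2\int_0^{r_l}G_0\,dr.\tag{21}$$

On $1/4\le r\le1/2$, $G_0$ is bounded below by a positive multiple of $n^{d-2}$. So for large $n$,

$$s(r_l)>\mu r_l^{n-2}.\tag{22}$$

*Step 6. Unfolding.* Fix a large $n$ and write $\phi_l=\sum_{m<D}\phi_{lm}t^m$. For small $\eta>0$, use Step 4 to choose $U$ with

$$\gamma_{lm}=\gamma_m^*+\eta^{D-m}\phi_{lm}\quad(m<D),\qquad\gamma_{lD}=\gamma_D^*.\tag{23}$$

Take the window $\tau=\eta t$, $v=\eta^Dw$, which is a parallelogram in the $T$–$\Phi^2$ plane. There the free energy of branch $l$ is $-\eta t\,[s(r_l)-\mu r_l^{n-2}]+O(\eta^2)$. This is negative by Eq. (22), so thermal AdS is excluded.

The equilibrium state is therefore the branch with the smallest value of

$$\tilde\Psi_l\equiv\eta^{-D}\Big[\Gamma_l-\sum_{m\le D}\gamma_m^*\tau^m\Big]=\phi_l(t)-r_l^{n-2}w+O(\eta).\tag{24}$$

Here we used that $\partial_v\Gamma_l$ is $-r^{n-2}$ evaluated at the minimizer. By analyticity, the error estimate holds in $C^1$, uniformly for bounded $\phi_{lm}$.

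It remains to match the values at the vertices. Let $L_\sigma$ be the Lagrange polynomials of the nodes $t_\sigma$; they have degree $V-1<D$. In Eq. (23), replace $\phi_l$ by $\phi_l+\sum_\sigma\xi_{l\sigma}L_\sigma$. The conditions $\tilde\Psi_l(t_\sigma,w_\sigma)=\Psi_l(t_\sigma,w_\sigma)$ then take the form $\xi=\mathcal E(\xi)$.

The map $\mathcal E$ is continuous on $|\xi|\le1$. It is arbitrarily small if first $n$ is large and then $\eta$ is small. Brouwer's theorem gives a small solution $\xi$, and (R) shows that the diagram is the prescribed one. All the minima are nondegenerate, so the window has no critical point and $0<C_\Phi<\infty$. This proves Theorem 2. ∎

If all vertices are triple points, each is a transversal crossing of two curves $w_{ll'}$. The diagram then persists on an open set of couplings.

Every 2-connected plane graph can be drawn with monotone edges, with a single source and a single sink on the outer face [16, 17]. Join the source to the left side of the rectangle and the sink to the right side. Theorem 2 then gives the following.

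**Corollary.** *Every 2-connected plane graph with all degrees at least three, with two external lines attached, is a phase diagram of Lovelock AdS black holes in all sufficiently high dimensions. This includes the graph of every convex polyhedron.*

**An island in ten dimensions.** The simplest diagram with a closed loop does not need a large dimension. Take $n=9$ and

$$W=\psi+A(\psi-1)^2\big(\psi-\tfrac1{64}\big)^2,\qquad A=\frac{8192}{7651}.\tag{25}$$

One has $W'>1/2$ for $\psi\ge-1/10$, and $W(-1/10)<0<W(0)$. So the theory is regular.

Here $G_0=Ar(1-r^2)^2(1-r^2/64)^2$. At $(\tau,u)=(0,1)$, thermal AdS therefore coexists with the black holes $r_1=1$ and $r_2=8$. Eq. (21) gives

$$\frac{s(r_1)}{r_1^7}=\frac18+\frac{13547}{16384}A,\qquad\frac{s(r_2)}{r_2^7}=1+\frac{631}{65536}A.\tag{26}$$

For the chosen $A$, both equal $\bar\mu=61839/61208$.

Branch $l$ ties with thermal AdS at $u=u_l(\tau)$, the local minimum of $r^2W-\tau s/r^7$ near $r_l$. At both radii $W'=1$ and $W''=2A(63/64)^2$. Expanding the minimum gives

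$$u_l=1-\bar\mu\tau-\frac{r_l^2(r_l-7\bar\mu)^2}{8W''}\,\tau^2+O(\tau^3).\tag{27}$$

Since $1<7\bar\mu<65/9$, we have $8(8-7\bar\mu)>7\bar\mu-1>0$. Hence $u_1-u_2=\kappa\tau^2+O(\tau^3)$ with $\kappa>0$.

Now replace $A$ by $A+\eta$, subtract $\zeta\eta^2$ from $W$, and put $\tau=\eta t$. Eqs. (26) and (27) give

$$u_1-u_2=\eta^2\Big(63\zeta-\frac{53557}{65536}\,t+\kappa t^2\Big)+O(\eta^3).\tag{28}$$

For small $\zeta>0$ the bracket has two simple positive roots, and they persist for small $\eta>0$.

The free energy of the large black hole falls faster with $u$ than that of the small one. So the small black hole is the equilibrium phase on an interval of $u$ exactly when $u_1<u_2$. It therefore occupies a bounded lens between the two roots. Thermal AdS lies on one side of the lens and the large black hole on the other, and each tip is a triple point.

## V. Concluding Remarks

We have extended the grand canonical analysis of Ref. [1] from one family of cubic theories to all Lovelock–Maxwell theories. Second order transitions are confined to at most $2K-1$ points of the $T$–$\Phi$ plane, and the Ehrenfest check cannot single them out. Away from these points, the possible first order diagrams of regular spherical theories are exactly the monotone planar diagrams. The multicritical points of Refs. [5–7] have the form of a single vertex. Theorem 2 allows any number of vertices of any degrees, joined into loops in any monotone pattern.

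The result has limits. It prescribes the diagram inside a window, and the windows we construct are narrow and close to extremality. The threshold $n_0$ is not explicit, and the couplings have mixed signs. As in Refs. [1, 5], we compare only static solutions with maximally symmetric horizons, and we make no claim about stability under non-spherical perturbations.

It remains open which diagrams survive when the couplings are non-negative or dynamical stability is imposed. The least order needed for a given diagram, and the classification of windows that contain critical points, are also open.
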